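\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{{\mathbb R^d}}
\allowdisplaybreaks

\begin{document}

\title[Stable distributions and multivariate unimodality]{Strictly stable distributions decide the multivariate unimodality problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamazato proved that selfdecomposable distributions on the line are unimodal. We show that the corresponding multivariate problem is equivalent to a much weaker question about stable laws. Suppose that, in every dimension, each strictly stable density of small index attains its maximum on a connected set. Then every selfdecomposable distribution is star unimodal, and so is its convolution with any log-concave distribution. The same hypothesis implies the logarithmic Brunn--Minkowski inequality and the uniqueness of the maximum point of Riesz potentials of convex bodies. We do not decide whether the hypothesis is true.
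\end{abstract}

\maketitle

\section{Introduction}

Let $\{X_t^{(\rho)}\}$ be a L\'evy process on $\rd$ with law $\rho$ at time one, and write $\Phi_f(\rho)$ for the law of $\int_0^\infty f(t)\,dX_t^{(\rho)}$. The range of $\Phi_f$ for $f(t)=e^{-t}$ is the class of selfdecomposable distributions \cite{JV}. Another integrand gives the Thorin class \cite{BMS}. Maejima, Rosi\'nski and Ueda \cite{MRU} showed that $f(t)=t^{-1/\al}$, $\al\ne1$, gives the strictly $\al$-stable distributions. For $\al<1$, compound Poisson integrators suffice, and the integral is a shot-noise series.

A basic question about these classes is whether their members are unimodal. For $d=1$, Wolfe \cite{W71} treated selfdecomposable laws with one-sided L\'evy measure, and Yamazato \cite{Y} proved the general case. By Ibragimov's theorem \cite{I}, convolution with a log-concave law preserves the conclusion. For $d\ge2$, Wolfe \cite{W78} proved that \emph{symmetric} selfdecomposable laws are unimodal in the sense of Kanter \cite{K}. Without symmetry, we know of no published answer, even for stable laws.

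One might expect the stable case to be easier; on the line it has a short separate proof \cite{Si}. One might also expect uniqueness of the mode to be easier than monotonicity along all rays from the mode. Our main result, Theorem \ref{main}, shows that neither is so, once all dimensions are considered together. Connectedness of the set of global maximum points, for strictly stable laws of small index, is equivalent to the multivariate form of the combined Yamazato--Ibragimov statement.

This falls short of solving the problem, but it bears on both possible answers. To disprove unimodality of stable laws, it is now enough to find one selfdecomposable law and one log-concave law whose convolution is not star unimodal (Corollary \ref{dich}). A positive answer, on the other hand, must be at least as strong as two statements of convex geometry (Theorem \ref{geom}).

The first of these is the logarithmic Brunn--Minkowski inequality, conjectured in \cite{BLYZ} and proved only recently in \cite{OA}; see \cite{LSX,LLSY} for nonsymmetric versions. The second is the uniqueness of the radial centers studied by Moszy\'nska \cite{M} and O'Hara \cite{OH}, in a range of orders for which we know of no published proof. Our arguments do not use these works.

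\section{Preliminaries}

A probability measure $\mu$ on $\rd$ is \emph{star unimodal} about $m$ if
\begin{equation}\label{star}
\int g(x)\,\mu(dx)\ge c^d\int g\big(m+c(x-m)\big)\,\mu(dx)
\end{equation}
for all $c\in(0,1)$ and all bounded continuous $g\ge0$. This is the $d$-unimodality of Olshen and Savage \cite{OS}; see also \cite{DJ}. For $d=1$ it is ordinary unimodality.

A function $p$ is \emph{star-shaped} about $m$ if $t\mapsto p(m+tv)$ is nonincreasing on $[0,\infty)$ for every $v$. If $\mu$ has a continuous density $p$, then \eqref{star} holds exactly when $p$ is star-shaped about $m$. A \emph{mode} of a function is a point where it attains its global maximum. The center of a star-shaped function is a mode, and its set of modes is connected. We write $C_0$ for the continuous functions vanishing at infinity, with the supremum norm.

\begin{lem}\label{closed}
(i) A weak limit of star unimodal distributions on $\rd$ is star unimodal.

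(ii) A nonzero limit in $C_0$ of nonnegative star-shaped functions is star-shaped.

(iii) Let $p\in C_0$ be nonnegative, nonzero and star-shaped. If $p$ is real analytic on an open convex set and vanishes outside it, then $p$ has exactly one mode.
\end{lem}

\begin{proof}
(i) Let $\mu_n\to\mu$ have centers $m_n$. Choose a closed ball $D$ with $\mu_n(D)\ge1/2$ for all $n$. By \eqref{star}, $\mu_n((m_n+D)/2)\ge2^{-d-1}$. Tightness shows that $\{m_n\}$ is bounded, and \eqref{star} passes to a subsequential limit.

(ii) The centers are modes, so they remain bounded. Pass to a subsequence.

(iii) Otherwise $p$ equals its maximum on a segment. By analyticity, it does so on the whole intersection of the corresponding line with the open set. But $p$ tends to zero at the ends of this interval.
\end{proof}

A \emph{gamma sum} is a random vector $b+\sum_{j=1}^N\gamma_jv_j$, where $b,v_j\in\rd$ and the $\gamma_j$ are independent gamma variables with shapes $a_j>0$ and rate one. Other rates are obtained by rescaling the $v_j$. Every Gaussian law is a weak limit of laws of gamma sums. Log-concave distributions are allowed to be degenerate; they have log-concave densities on their affine hulls \cite{B}. We need two standard approximations.

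\begin{lem}\label{approx}
(i) Every selfdecomposable law is a weak limit of laws of finite sums $b+\sum_j\beta_jv_j$, where the $\beta_j$ are independent with densities $a_js^{a_j-1}$ on $(0,1)$ and $0<a_j\le1$.

(ii) Every log-concave law is a weak limit of affine images of uniform laws on full-dimensional convex polytopes.
\end{lem}

\begin{proof}
(i) By \cite{JV}, or \cite[Theorem 17.5]{Sato}, a selfdecomposable law $\mu$ satisfies
\[
\log\widehat\mu(z)=\int_0^1\log\widehat\rho(sz)\,\frac{ds}{s},
\]
where $\rho$ is infinitely divisible with a finite logarithmic moment. By dominated convergence, we may assume that its L\'evy measure has bounded support. Approximate $\rho$ by shifted compound Poisson laws $\rho_n$ with finitely supported L\'evy measures, the same mean, and bounded covariances. Since $|\log\widehat\rho_n(z)|\le C(|z|+|z|^2)$, dominated convergence applies again. We are left with exponents
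\[
i\la b,z\ra+\sum_j a_j\int_0^1(e^{is\la v_j,z\ra}-1)\,\frac{ds}{s}.
\]
It remains to observe that
\[
\Big(1+\frac an\int_0^1(e^{isu}-1)s^{a/n-1}ds\Big)^n
\longrightarrow\exp\Big(a\int_0^1(e^{isu}-1)\frac{ds}{s}\Big).
\]

(ii) Let $f$ be the density on the affine hull. The uniform law on the bounded convex set
\[
\{(x,y)\colon y\in\R^N,\ |y|_\infty\le1+N^{-1}\log f(x)\}
\]
has first marginal proportional to $(1+N^{-1}\log f)_+^N$. This function is at most $f$ and tends to $f$. Now approximate the convex set by polytopes.
\end{proof}

\section{The results}

A stable law is called nondegenerate if no hyperplane carries it. It then has a density in $C_0$.

\begin{thm}\label{main}
The following statements are equivalent.

(a) There is a sequence $\al_k\downarrow0$ such that, for all $k$ and $d$, every nondegenerate strictly $\al_k$-stable density on $\rd$ has a connected set of modes.

(b) For every $d$, every stable distribution on $\rd$, of any index, is star unimodal.

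(c) For every $d$, every selfdecomposable distribution on $\rd$ is star unimodal.

(d) For every $d$, the convolution of any selfdecomposable and any log-concave distribution on $\rd$ is star unimodal.
\end{thm}

Statement (a) does not exclude secondary local maxima and imposes no condition on tails. Statement (d) concerns laws that need not be infinitely divisible.

\begin{cor}\label{dich}
Suppose that some convolution of a selfdecomposable and a log-concave distribution is not star unimodal. Then, for every sufficiently small $\al>0$ and every $N$, there is a strictly $\al$-stable density, in some dimension, whose set of modes has at least $N$ connected components.
\end{cor}

For $t\in(0,\infty)^d$, put $R(t)=\prod_i(-t_i,t_i)$. L\'evy's concentration function of $\mu$ is
\[
Q_\mu(t)=\sup_{x\in\rd}\mu(x+R(t)).
\]

\begin{thm}\label{geom}
Assume statement (a) of Theorem \ref{main}.

(i) If $\mu$ is the convolution of a selfdecomposable and a log-concave distribution on $\rd$, then
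\[
h\longmapsto\log Q_\mu(e^{h_1},\dots,e^{h_d})
\]
is concave on $\rd$.

(ii) For every convex body $K\subset\rd$ and every $q\in(1,d)$, the Riesz potential
\[
V(x)=\int_K|x-y|^{q-d}\,dy
\]
has exactly one mode and is star-shaped about it.
\end{thm}

\begin{rem}
The conclusion of (i) contains the logarithmic Brunn--Minkowski inequality; compare \cite{Sar} and \cite[Section 2]{OA}. Let $u_1,\dots,u_d$ span $\R^n$. Take for $\mu$ the law of $(\la u_i,\zeta\ra)_{i\le d}$, with $\zeta$ uniform on a centered ball. The function $x\mapsto\mu(x+R(t))$ is even and log-concave, so it is maximal at $0$. Letting the radius grow, we find that
\[
h\longmapsto\operatorname{vol}\{\zeta\colon|\la u_i,\zeta\ra|\le e^{h_i}\text{ for all }i\}
\]
is log-concave. Now exhaust a dense set of directions. For origin-symmetric convex bodies $K,L$ with support functions $h_K,h_L$, this gives
\[
\operatorname{vol}\{\zeta\colon\la u,\zeta\ra\le h_K(u)^{1-\lambda}h_L(u)^\lambda\text{ for all }u\}
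\ge\operatorname{vol}(K)^{1-\lambda}\operatorname{vol}(L)^\lambda
\]
for $0\le\lambda\le1$.
\end{rem}

\section{Proofs}

The main implication is (a)$\Rightarrow$(d). We first approximate gamma sums by sections of stable densities. One additional coordinate then converts information on modes into monotonicity along rays. Finally, we introduce log-concave summands and use them to reach all selfdecomposable laws.

For the first two lemmas, fix $v_1,\dots,v_N$ spanning $\R^n$ and positive continuous functions $a_j=a_j(c)$ on $[c_0,c_1]$. Assume that, for some $\kappa\in(0,1)$,
\begin{equation}\label{dom}
\int_{\R^n}\sup_c\prod_{j=1}^N|1-i\la v_j,\xi\ra|^{-\kappa a_j(c)}\,d\xi<\infty.
\end{equation}
By Fourier inversion, the corresponding gamma sums $\sum_j\gamma_jv_j$ have densities $p_c\in C_0$, which depend continuously on $c$.

\begin{lem}\label{section}
Let $\ep>0$. For every sufficiently small $\al$, there are an integer $k$, a constant $A_0>0$ and nondegenerate strictly $\al$-stable densities $P_c$ on $\R^n\times\R^k$ such that
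\[
P_c(x,y)\le P_c(x,0),\qquad \sup_{c,x}|A_0P_c(x,0)-p_c(x)|<\ep.
\]
Moreover, $c\mapsto P_c(\cdot,0)$ is continuous in $C_0$.
\end{lem}

\begin{proof}
Let $0<\al<1$ and $k>\max_c\sum_ja_j$. Put $a_0=k-\sum_{j\ge1}a_j$ and $v_0=0$. Take independent positive stable variables $Z_0,\dots,Z_N$ with
\[
Ee^{-\lambda Z_j}=e^{-a_j\lambda^\al/\al},
\]
and an independent Cauchy vector $H$ in $\R^k$ with characteristic function $e^{-|\eta|}$. Set $Y=\sum_jZ_jv_j$ and $T=\sum_{j=0}^NZ_j$. The characteristic function of $(Y,TH)$ is
\begin{equation}\label{cf}
\exp\Big(-\frac1\al\sum_{j=0}^Na_j(|\eta|-i\la v_j,\xi\ra)^\al\Big)
=e^{-k|\eta|^\al/\al}\,\varphi_{\al,|\eta|}(\xi),
\end{equation}
where
\[
\varphi_{\al,\lambda}(\xi)=\exp\Big(-\frac1\al\sum_{j=1}^Na_j
\big[(\lambda-i\la v_j,\xi\ra)^\al-\lambda^\al\big]\Big).
\]
The exponent in \eqref{cf} is positively homogeneous of degree $\al$, so the law is strictly $\al$-stable. The inequality
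\begin{equation}\label{re}
\operatorname{Re}(\lambda-iu)^\al\ge\cos(\pi\al/2)\,|\lambda-iu|^\al,\qquad\lambda\ge0,
\end{equation}
shows that \eqref{cf} is integrable. Let $P_c$ be the continuous density.

Write $f_H$ for the density of $H$. For continuous compactly supported $g\ge0$,
\[
\int g(x)P_c(x,y)\,dx=E\big[g(Y)T^{-k}f_H(y/T)\big].
\]
This holds for every $y$, because $ET^{-k}<\infty$ makes both sides continuous. Since $f_H\le f_H(0)$, we obtain $P_c(x,y)\le P_c(x,0)$.

Apply Fourier inversion, with polar coordinates in $\eta$. For a constant $A_0$ independent of $c$, the function $A_0P_c(\cdot,0)$ is the inverse Fourier transform of $E\varphi_{\al,\Lambda}$, where $\Lambda^\al$ is gamma distributed with shape and rate both equal to $k/\al$. By \eqref{re},
\[
|\varphi_{\al,\lambda}(\xi)|\le e^{A\lambda^\al-A'|\xi|^\al},
\]
with $A,A'>0$ independent of $c$ and $k$. Hence $(c,\lambda)\mapsto\varphi_{\al,\lambda}$ is continuous in $L^1$. As $k\to\infty$, $\Lambda\to1$ in probability, and
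\[
Ee^{2A\Lambda^\al}=(1-2A\al/k)^{-k/\al}
\]
stays bounded. This gives the asserted continuity for large $k$, and also
\[
\sup_c\|E\varphi_{\al,\Lambda}-\varphi_{\al,1}\|_{L^1}\longrightarrow0.
\]

Finally, $\varphi_{\al,1}(\xi)\to\widehat p_c(\xi)$ as $\al\downarrow0$, uniformly in $c$ for each $\xi$. From \eqref{re} and $r^\al\ge1+\al\log r$,
\[
|\varphi_{\al,1}(\xi)|\le C\prod_{j=1}^N|1-i\la v_j,\xi\ra|^{-a_j\cos(\pi\al/2)},
\]
where $C$ is independent of $\al$ and $c$. By \eqref{dom}, the convergence holds in $L^1$, uniformly in $c$. Choose first $\al$ and then $k$.
\end{proof}

\begin{lem}\label{ivt}
Assume (a), and let $s\in\R$. Suppose that all modes of $p_{c_0}$ satisfy $x_n<s$ and all modes of $p_{c_1}$ satisfy $x_n>s$. Then some $p_c$ has a mode with $x_n=s$.
\end{lem}

\begin{proof}
For $g\in C_0$, let $M_-(g)$, $M_0(g)$ and $M_+(g)$ be its suprema over $\{x_n\le s\}$, $\{x_n=s\}$ and $\{x_n\ge s\}$. These functionals are $1$-Lipschitz. Apply Lemma \ref{section} with an index from the sequence in (a), and put $q_c=A_0P_c(\cdot,0)$. The set of modes of $q_c$ is the projection of that of $P_c$, so it is connected.

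For small $\ep$, the continuous function $M_+(q_c)-M_-(q_c)$ is negative at $c_0$ and positive at $c_1$. At a zero of this function, the set of modes of $q_c$ meets both closed half-spaces, hence also their common boundary. For this $c$,
\[
M_0(p_c)\ge\max p_c-2\ep.
\]
Let $\ep\downarrow0$ and use the compactness of $[c_0,c_1]$.
\end{proof}

\begin{prop}\label{gamma}
Under (a), every gamma sum is star unimodal.
\end{prop}

\begin{proof}
Let $X=\sum_j\gamma_jv_j$ take values in $\rd$. By adding small summands and using Lemma \ref{closed}(i), we may assume that $v_1,\dots,v_d$ form a basis and have shapes $a_1=\dots=a_d=3$. The density $p$ of $X$ is then in $C_0$ and has a bounded continuous gradient.

We may also assume that $p$ has only one mode $m$. Indeed, for small $\theta$, the function $e^{\la\theta,x\ra}p(x)$ is proportional to the density of the gamma sum with vectors $v_j/(1-\la\theta,v_j\ra)$. Each of its modes is a subgradient of the finite convex function
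\[
\theta\longmapsto\max_x\{\log p(x)+\la\theta,x\ra\}.
\]
Thus the mode is unique for almost every small $\theta$, and Lemma \ref{closed}(i) applies again.

Put $r=p/p(m)$. Fix $v\in\rd$ and $\delta,t_0>0$, and set
\[
c_0=\delta t_0/2,\qquad c_1=1+2\delta t_0.
\]
For $0<\ep<1$ and $c\in[c_0,c_1]$, let $\Gamma,\Gamma'$ be gamma variables with shapes $\ep$ and $1-\ep+\ep c$ and common rate $\ep\delta$. Take them independent of each other and of $X$, and consider the gamma sum
\begin{equation}\label{lift}
(X-\Gamma v,\ \Gamma+\Gamma')\in\R^{d+1}.
\end{equation}

For fixed $\ep$, this family satisfies \eqref{dom}. To see this, choose $\kappa<1$ with $3\kappa>1$ and $b:=\kappa(1+\ep c_0)>1$. At the frequency $(\xi,\eta)$, the product of the two new factors is at most
\[
\Big|1-i\frac{\eta-\la v,\xi\ra}{\ep\delta}\Big|^{-b}
+\Big|1-i\frac{\eta}{\ep\delta}\Big|^{-b}.
\]
Its integral in $\eta$ is finite and independent of $\xi$. The first $d$ factors of $X$ give integrability in $\xi$.

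The ratio $B=\Gamma/(\Gamma+\Gamma')$ has the law $\mathrm{Beta}(\ep,1-\ep+\ep c)$ and is independent of $\Gamma+\Gamma'$. Hence the density of \eqref{lift} is proportional to
\[
t^{\ep c}e^{-\ep\delta t}\,Er(x+tBv),\qquad t>0.
\]
The last coordinates of its modes are the modes of
\[
\psi_{\ep,c}(t)=c\log t-\delta t+\frac1\ep\log\max_xEr(x+tBv).
\]
Since $r\le1$,
\begin{equation}\label{upper}
\psi_{\ep,c}(t)\le c\log t-\delta t.
\end{equation}

We now let $\ep\downarrow0$. For bounded $g$,
\[
E[Bg(B)]=\frac{\ep}{1+\ep c}Eg(B'),
\qquad B'\sim\mathrm{Beta}(1+\ep,1-\ep+\ep c),
\]
and $B'$ tends to the uniform law in total variation, uniformly in $c$. Take $g(u)=(r(x+tuv)-r(x))/u$, which is bounded by $t|v|\,\|\nabla r\|_\infty$. We obtain
\[
Er(x+tBv)=r(x)+\ep I(x,t)+o(\ep),\qquad
I(x,t)=\int_0^t\frac{r(x+sv)-r(x)}{s}\,ds,
\]
uniformly in $x$, $c$ and bounded $t$. The function $I$ is continuous, and it is bounded when $t$ is bounded. Points $x$ maximizing the left-hand side therefore satisfy $r(x)\ge1-O(\ep)$, so they tend to $m$. Consequently,
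\begin{equation}\label{limit}
\psi_{\ep,c}(t)\longrightarrow\psi_c(t):=c\log t-\delta t+I(m,t),
\end{equation}
uniformly in $c$ and in $t$ on compact subsets of $(0,\infty)$. Furthermore,
\begin{equation}\label{der}
t\psi_c'(t)=c-\delta t+r(m+tv)-1.
\end{equation}

By \eqref{der}, $\psi_{c_0}$ is strictly decreasing on $[t_0/2,\infty)$, and $\psi_{c_1}$ is strictly increasing on $(0,2t_0]$. By \eqref{upper} and \eqref{limit}, for small $\ep$ all modes of $\psi_{\ep,c_0}$ lie below $t_0$, and all modes of $\psi_{\ep,c_1}$ lie above $t_0$. Lemma \ref{ivt} gives $c_\ep$ such that $t_0$ is a mode of $\psi_{\ep,c_\ep}$. Passing to a subsequence, $t_0$ is a mode of some $\psi_c$.

Since $t_0$ was arbitrary, the function $y\mapsto I(m,e^y)-\delta e^y$ has an upper supporting line at every point. It is therefore concave, and its derivative shows that $r(m+tv)-\delta t$ is nonincreasing in $t$. Let $\delta\downarrow0$. As $v$ was arbitrary, $p$ is star-shaped about $m$.
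\end{proof}

The next lemma is a form of the standard steepness argument of convex duality; compare \cite[Section 26]{Ro}.

\begin{lem}\label{onto}
Let $\mathcal C$ be a nonempty open convex subset of a Euclidean space $\mathcal E$. Let $P>0$ be continuous on $\rd\times\mathcal E$, with $P(x,h)\to0$ as $|x|\to\infty$, uniformly for bounded $h$. Suppose that $P(x,h)e^{-\la c,h\ra}$ has exactly one mode $(x(c),h(c))$ for each $c\in\mathcal C$, and no mode for $c\in\partial\mathcal C$. Then $h(\mathcal C)=\mathcal E$.
\end{lem}

\begin{proof}
Fix $h^*\in\mathcal E$ and put
\[
L(c)=\sup_{x,h}\{\log P(x,h)-\la c,h-h^*\ra\}.
\]
This function is convex, lower semicontinuous and finite on $\mathcal C$. Restricting the supremum to $x=0$ and $|h-h^*|\le1$ gives $L(c)\ge|c|-\mathrm{const}$. Thus $L$ attains its minimum over $\overline{\mathcal C}$ at some $c^*$.

Fix $c'\in\mathcal C$, and let $c_\tau=c^*+\tau(c'-c^*)\in\mathcal C$ for $0<\tau<1$. The vector $g_\tau=h^*-h(c_\tau)$ is a subgradient of $L$ at $c_\tau$. Minimality of $c^*$ gives
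\begin{equation}\label{sub}
\la g_\tau,c'-c^*\ra\ge0.
\end{equation}
For $e$ in a small ball about zero, it follows that
\[
L(c'+e)\ge L(c_\tau)+\la g_\tau,c'-c_\tau+e\ra\ge L(c^*)+\la g_\tau,e\ra.
\]
Hence $h(c_\tau)$ is bounded. By the assumption on $P$, so is $x(c_\tau)$. Any limit point as $\tau\downarrow0$ is a mode for $c^*$. Therefore $c^*\in\mathcal C$, and \eqref{sub} yields $\la h^*-h(c^*),c'-c^*\ra\ge0$. This holds for every $c'$ in a neighborhood of $c^*$, so $h(c^*)=h^*$.
\end{proof}

\begin{prop}\label{lc}
Under (a), the sum of a gamma sum and an independent log-concave vector is star unimodal.
\end{prop}

\begin{proof}
By Lemmas \ref{closed}(i) and \ref{approx}(ii), it suffices to treat $X+M\zeta$, with the following independent ingredients. The vector $X$ is a gamma sum plus an independent nondegenerate Gaussian vector in $\rd$, the map $M\colon\R^n\to\rd$ is linear, and $\zeta$ is uniform on a polytope
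\[
K=\{z\in\R^n\colon\la u_l,z\ra\le h_l^*,\ 1\le l\le N\}.
\]
Here the $u_l$ are the unit outer normals of the facets. As in Minkowski's existence theorem for polytopes, we shall recover the support numbers $h_l^*$ from a maximization problem.

Write $Uz=(\la u_l,z\ra)_{l\le N}$, and put
\[
\mathcal E=(U\R^n)^\perp,\qquad \mathcal C=\mathcal E\cap(0,\infty)^N.
\]
The vector of facet areas belongs to $\mathcal C$. After translating $K$, we may assume $h^*\in\mathcal E$. Let $p$ be the density of $X$, let $G$ be the standard normal distribution function, and fix $\sigma>0$. Define
\[
P(x,h)=\int_{\R^n}p(x-Mz)\prod_{l=1}^N
G\Big(\frac{h_l-\la u_l,z\ra}{\sigma}\Big)\,dz,\qquad h\in\R^N.
\]
The product is integrable because $K$ is bounded. The function $P$ is positive, continuous and strictly increasing in each $h_l$. It tends to zero as $|x|\to\infty$, uniformly for bounded $h$. It also satisfies
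\begin{equation}\label{inv}
P(x+Mz,h+Uz)=P(x,h).
\end{equation}

For $c\in\mathcal C$, let $Z_1,\dots,Z_N$ be independent, and independent of $X$, with densities proportional to $G(s/\sigma)e^{-c_ls}$. Each $Z_l$ is distributed as an exponential variable of rate $c_l$ plus an independent $N(-c_l\sigma^2,\sigma^2)$ variable. Decompose the vector $Z$ uniquely as $Z=Y-U\zeta'$ with $Y\in\mathcal E$. Since $\la c,Z\ra=\la c,Y\ra$, the density of $(X+M\zeta',Y)$ on $\rd\times\mathcal E$ is proportional to
\begin{equation}\label{tilt}
P(x,h)e^{-\la c,h\ra}.
\end{equation}
This vector is a gamma sum plus an independent nondegenerate Gaussian vector. By Proposition \ref{gamma} and Lemma \ref{closed}(i), its density is star-shaped. The density is also real analytic and in $C_0$, so it has exactly one mode.

If $c\in\partial\mathcal C$, then some $c_l$ is zero. By \eqref{inv}, a mode of \eqref{tilt} on $\rd\times\mathcal E$ would be a mode on $\rd\times\R^N$. This contradicts strict monotonicity in $h_l$.

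Lemma \ref{onto} now gives $c$ for which the center of \eqref{tilt} has second coordinate $h^*$. Thus $P(\cdot,h^*)$ is star-shaped. After normalization, it is a probability density whose law tends to that of $X+M\zeta$ as $\sigma\downarrow0$. Lemma \ref{closed}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Point masses are log-concave, and stable laws are selfdecomposable. Hence (d)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a).

Assume (a). By Lemmas \ref{closed}(i) and \ref{approx}(i), it suffices to treat $W+\sum_{j=1}^N\beta_jv_j$, where $W$ is an independent log-concave vector. By Gaussian smoothing, we may assume that $W$ has a positive, bounded, continuous density $w$.

For $\delta>0$, take gamma variables $S_j$ with densities proportional to
\[
f_j(s)=s^{a_j-1}e^{-\delta s},\qquad s>0.
\]
These functions are strictly decreasing, since $a_j\le1$. Let the $U_j$ be uniform on $(0,1)$, with all variables independent. By Proposition \ref{lc}, the vector
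\[
\Big(W+\sum_jS_jv_j,\ S_1+U_1,\dots,S_N+U_N\Big)
\]
is star unimodal. Its density is proportional to the continuous function
\[
F(x,b)=\int_{(0,\infty)^N}w\Big(x-\sum_js_jv_j\Big)
\prod_jf_j(s_j)\mathbf 1_{\{b_j-1<s_j<b_j\}}\,ds.
\]

Every mode of $F$ has $b=(1,\dots,1)$. Indeed, suppose $F(x,b)>0$. If $b_j<1$, replacing $b_j$ by $1$ enlarges the domain of integration and strictly increases $F$. If $b_j>1$, replace $b_j$ by $1$ and $x$ by $x-(b_j-1)v_j$. Translating $s_j$ shows that this also strictly increases $F$, because $f_j$ is strictly decreasing.

The section $F(\cdot,1,\dots,1)$ therefore passes through the center, and so it is star-shaped. It is proportional to the density of $W+\sum_jS_jv_j$, conditioned on $S_j<1$ for all $j$. As $\delta\downarrow0$, this law tends to that of $W+\sum_j\beta_jv_j$. This proves (d).
\end{proof}

\begin{proof}[Proof of Corollary \ref{dich}]
Statement (a) fails. Thus, for each sufficiently small $\al$, some strictly $\al$-stable density has a disconnected set of modes. The product of $n$ copies is again strictly $\al$-stable, and its set of modes has at least $2^n$ components.
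\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
We use Theorem \ref{main}(d) and the following fact. If $\gamma$ is a gamma variable, $H$ is an independent standard Cauchy variable, and $v,w$ are fixed vectors, then $\gamma(v+Hw)$ is selfdecomposable. Indeed, its characteristic function is the Laplace transform of $\gamma$ at $|\la w,z\ra|-i\la v,z\ra$. This argument is positively homogeneous in $z$, so the selfdecomposability of $\gamma$ gives the required factorization. The same reasoning applies to $\sqrt\gamma\,Z$, where $Z$ is an independent standard Gaussian vector.

(i) Let $\mu_\sigma=\mu*N(0,\sigma^2I)$. Since the boxes are open,
\[
Q_{\mu_\sigma}(t)\le Q_\mu(t),\qquad
\liminf_{\sigma\downarrow0}Q_{\mu_\sigma}(t)\ge Q_\mu(t).
\]
We may therefore assume that $\mu$ has such a Gaussian factor. Then $J(x,t)=\mu(x+R(t))$ is positive and real analytic, and $J(x,t)\le\prod_i\min(1,Ct_i)$. For $c\in(0,1)^d$, it follows that
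\[
J_c(x,t)=J(x,t)\prod_it_i^{-c_i},
\]
extended by zero, belongs to $C_0(\R^{2d})$. We claim that $J_c$ is star-shaped.

Let $X$ have law $\mu$. Take exponential variables $A_i^\pm$ and gamma variables $S_i$ of shape $1-c_i$, all of rate $\delta$, and standard Cauchy variables $H_i^\pm,H_i$. All are independent. The vector in $\R^{3d}$ with coordinates
\[
X_i+A_i^+-A_i^-,\qquad A_i^++A_i^-,\qquad A_i^+H_i^++A_i^-H_i^-+S_iH_i
\]
is star unimodal by (d). Its density is proportional to
\[
J(x,t)\prod_ie^{-\delta t_i}\int_0^\infty
s^{-c_i}e^{-\delta s}\frac{t_i+s}{(t_i+s)^2+y_i^2}\,ds.
\]
This function is continuous, and it is bounded by a multiple of $J_c$, because
\[
\int_0^\infty\frac{s^{-c_i}}{t_i+s}\,ds=\frac{\pi}{\sin\pi c_i}\,t_i^{-c_i}.
\]
All its modes have $y=0$, so the section at $y=0$ is star-shaped. As $\delta\downarrow0$, these sections increase to a multiple of $J_c$. The convergence is uniform by Dini's theorem, and Lemma \ref{closed}(ii) proves the claim. By Lemma \ref{closed}(iii), $J_c$ has exactly one mode.

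If $c$ lies on the boundary of $(0,1)^d$, then $J_c$ has no mode in $\rd\times(0,\infty)^d$. For $c_i=0$, it is strictly increasing in $t_i$. For $c_i=1$, suppose that $(x,t)$ is a mode, and cut $x+R(t)$ into $n$ equal slices in the $i$th direction. By maximality, each slice has measure at most $J(x,t)/n$, so equality holds for all slices and all $n$. The density of $\mu$, integrated over the other sides of the box, is then a positive constant on an interval. By analyticity it is constant on $\R$, which is impossible.

Apply Lemma \ref{onto} with $t_i=e^{h_i}$. It shows that every $h\in\rd$ maximizes $\log Q_\mu(e^{h_1},\dots,e^{h_d})-\la c,h\ra$ for some $c$. This proves concavity.

(ii) The function
\[
k_\delta(y)=\int_0^\infty t^{(q-d)/2-1}e^{-\delta t-|y|^2/(2t)}\,dt
\]
is proportional to the density of $\sqrt\gamma\,Z$, where $\gamma$ has shape $q/2$ and rate $\delta$. By (d), $\mathbf 1_K*k_\delta$ is star-shaped. As $\delta\downarrow0$, it increases to a multiple of $V\in C_0$. Dini's theorem and Lemma \ref{closed}(ii) show that $V$ is star-shaped.

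Since $q>1$, the function $V$ is continuously differentiable. If $x$ is not interior to $K$, choose a unit vector $u$ with $\la u,y-x\ra\ge0$ on $K$. Then
\[
\partial_uV(x)=(d-q)\int_K\la u,y-x\ra|x-y|^{q-d-2}\,dy>0.
\]
Thus every mode is interior to $K$. In the interior, $V$ is real analytic, since the divergence theorem gives
\[
V(x)=\frac1q\int_{\partial K}\la y-x,n(y)\ra|y-x|^{q-d}\,dS(y).
\]
Two modes would give a segment of modes, and hence a whole chord of modes. Its endpoints lie on $\partial K$, a contradiction.
\end{proof}

\section{Final remarks}

\begin{rem}
Statement (a) is used only for the laws \eqref{cf}. In the representation of \cite{MRU}, these are the laws of the uncentered series
\[
\sum_{i\ge1}\tau_i^{-1/\al}(v_{J_i},H_i).
\]
Here the $\tau_i$ are Poisson arrival times of a suitable rate, the $J_i$ are i.i.d.\ with $P(J_i=j)=a_j/k$, and the $H_i$ are independent standard Cauchy vectors in $\R^k$. Taking the section at $y=0$ and letting $k\to\infty$ tempers the jumps exponentially, in the sense of \cite{R07}. The subsequent passage from tempered stable to gamma laws is classical; see \cite{TVY}.
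\end{rem}

\begin{rem}
Our proof needs both $\al\downarrow0$ and unbounded dimension. It does not show that a fixed index, or a fixed dimension, is as hard as the whole problem. In particular, the cases $d=2$ and $\al\ge1$ may admit separate arguments.
\end{rem}

\end{document}
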